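\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Rank four bundles without theta divisor]{A short proof of Pauly's theorem
on rank four bundles without theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pauly proved that over a curve of genus two the theta map in rank four has exactly
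sixteen base points, all reduced, and he described the corresponding bundles. We give
a short proof of his theorem. The bundles are recognized as Raynaud bundles by the
Hodge index theorem on the Jacobian, and reducedness follows from the Leray sequences
of two projections.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $2$. Write $P = \Pic^1(C)$, and let
$\Theta \subset P$ be the curve of effective line bundles. A vector bundle $E$ of
degree $0$ over $C$ is said to have \emph{no theta divisor} if
$$ h^0(C, E \otimes L) > 0 \qquad \text{for every } L \in P. $$
Let $\cM_r$ be the moduli space of semi-stable bundles of rank $r$ and trivial
determinant, and let $\cL$ be its determinant line bundle. By \cite{BNR} the linear
system $|\cL|$ is spanned by the determinantal divisors
$$ \Delta_L = \{ E \in \cM_r \mid h^0(C, E \otimes L) > 0 \}, \qquad L \in P, $$
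and it defines the theta map $\cM_r \dashrightarrow |r\Theta|$. The points of its base
scheme $\cB_r$ are therefore the bundles without theta divisor.

\bigskip

In rank $2$ the theta map identifies $\cM_2$ with $\PP^3$ \cite{NR}, and in rank $3$ it
is a double cover of $\PP^8$ \cite{O}. Raynaud \cite{R} showed that base points first
occur in rank $4$. Hitching \cite{Hi} found all the symplectic ones in that rank, and
Pauly then determined $\cB_4$ completely. This note gives a new proof of his result
\cite[Theorem 1.1]{P}.

\begin{thm}[Pauly] \label{main}
For every curve $C$ of genus $2$ the following hold.
\begin{enumerate}
\item The scheme $\cB_4$ consists of $16$ reduced points.
\item These points are stable bundles $E_\kappa$, canonically indexed by the
theta-characteristics $\kappa$ of $C$. With
$S(\kappa) = \{ \alpha \in J[2] \mid \kappa\alpha \in \Theta \}$ one has
$$ \Lambda^2 E_\kappa \cong \bigoplus_{\alpha \in S(\kappa)} \alpha, \qquad
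\Sym^2 E_\kappa \cong \bigoplus_{\alpha \in J[2] \setminus S(\kappa)} \alpha. $$
\item The bundle $E_\kappa$ is symplectic for odd $\kappa$. For even $\kappa$ it is
orthogonal, and its Stiefel--Whitney class $w_2(E_\kappa)$ is non-zero.
\item One has $E_\kappa \otimes \alpha \cong E_\kappa$ for all $\alpha \in J[2]$.
\end{enumerate}
\end{thm}

Pauly deduces from this and the Verlinde formula that the theta map has degree $30$ in
rank $4$. His proof of the theorem, the only one known to us, starts from Raynaud's
result $\cB_2 = \cB_3 = \emptyset$. It writes a base point as an extension of a line
bundle by a rank-$3$ evaluation bundle and analyses the possible extension classes. It
then compares three constructions of the sixteen bundles, relying on \cite{Hi}, and
obtains reducedness from Pfaffian divisors.

\bigskip

We need none of these steps. We show that a base point $E$ has $h^0(E \otimes L) = 1$
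for every $L \in P$. These lines form a line bundle over the surface $P$, and the Hodge
index theorem determines its class. This identifies $E$ directly with a Raynaud bundle,
and the same line bundle shows that $\cB_4$ has no tangent vectors. The emptiness of
$\cB_2$ and $\cB_3$ is reproved on the way. Apart from textbook material we use only
the description of $\cB_r$ recalled above and, as Pauly does, Serre's formula for $w_2$.

\bigskip

Several ideas come from earlier work. The evaluation map of section 2.1 was used by
Beauville \cite[\S 1]{B1} and by Pauly \cite[\S 2.1]{P}, who found its image to have
rank $3$ and degree $5$. We reach these numbers by a very ampleness argument. The
bundles of section 2.2 are Raynaud's \cite{R}, and the splitting of their endomorphism
bundles is familiar from Mukai's work \cite{M}. Hein (\cite[\S 4]{He1}, \cite{He2})
attached a line bundle over the Jacobian to each minimal bundle without theta divisor,
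and compared the bundle with the Fourier--Mukai transform of this line bundle. Section
2.3 follows that idea, the new point being the determination of the class. Bilinear
forms on Raynaud bundles are due to Beauville (see \cite[\S 9]{Hi}), and we derive the
decompositions in (2) from them as in \cite[\S 2.2]{P}.

\bigskip

{\em Notations:} We write $K$ for the canonical bundle of $C$, $J$ for $\Pic^0(C)$ and
$J[2]$ for its $2$-torsion subgroup. Cohomology is taken over $C$ unless another space
is indicated, and $\End(E) = E \otimes E^*$ has trace-free part $\End_0(E)$. The
projections of $X = C \times P$ are $p : X \to C$ and $q : X \to P$. For $a \in J$ we
let $t_a$ be the translation $L \mapsto La$ of $P$ and put $\Theta_a = t_a^* \Theta$.

\section{Proof of Theorem \ref{main}}

\subsection{The evaluation map}

We impose no condition on determinants until section 2.4.

\begin{prop} \label{one}
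Let $E$ be a semi-stable bundle of degree $0$ and rank $r \leq 4$ without theta
divisor. Then $E$ is stable, $r = 4$, and for every $L \in P$ the space
$H^0(E \otimes L)$ is spanned by one nowhere vanishing section.
\end{prop}

\begin{proof}
Since $P$ is irreducible, some Jordan--H\"older factor of $E$ has no theta divisor. If
that factor has rank $4$, it equals $E$. So it is enough to treat stable $E$. Line
bundles have a theta divisor, hence $r \geq 2$, and stability gives
\begin{equation} \label{van}
H^0(E \otimes a) = H^0(E^* \otimes a) = 0 \qquad \text{for all } a \in J.
\end{equation}
Take any $M \in \Pic^2(C)$ and put $F = E \otimes M$ and $V = H^0(F)$. By \eqref{van},
Serre duality and Riemann--Roch, $\dim V = r$. At each point $x \in C$ the evaluation
map $V \otimes \cO_C \to F$ has kernel $H^0(F(-x)) \neq 0$. Its image $I \subset F$ is
thus a locally free sheaf of rank $\rho$ with $0 < \rho < r$.

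The quotient $V \otimes \cO_C \to I$ defines a morphism from $C$ to a Grassmannian, and
this morphism is an embedding. Otherwise it would be constant on a subscheme
$A \subset C$ of length $2$. The kernel of $V \otimes \cO_A \to I|_A$ would then be
$U \otimes \cO_A$ for a non-zero subspace $U \subset V$, and $U \subset H^0(F(-A))$
would contradict \eqref{van}.

Hence $\det I$ is very ample. A line bundle of degree at most $4$ over $C$ has
$h^0 \leq 3$, and no smooth plane curve has genus $2$, so $\deg I \geq 5$. Applying the
stability of $F$ to the saturation $\bar I$ of $I$, we get
$$ 5 \leq \deg I \leq \deg \bar I < 2\rho \leq 2(r-1) \leq 6. $$
Therefore $r = 4$, $\rho = 3$ and $I = \bar I$. So the evaluation map has rank $3$ at
every point, that is, $h^0(E \otimes M(-x)) = 1$ for all $x$. Every $L \in P$ is of the
form $M(-x)$. Finally, a non-zero section of $E \otimes L$ has no zero by \eqref{van}.
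\end{proof}

\subsection{Poincar\'e bundles and Raynaud bundles}

A \emph{Poincar\'e bundle} is a line bundle $\cP$ over $X$ whose restriction to
$C \times \{L\}$ is $L$ for all $L \in P$. Any two differ by a pull-back from $P$, so
$\cP$ is determined by its restriction to one fibre $\{x\} \times P$. We call the first
Chern class $D$ of this restriction the \emph{class} of $\cP$. Then
$c_1(\cP) = \eta + \gamma + D$, where $\eta$ is the class of a point of $C$ and
$\gamma \in H^1(C,\mathbb{Z}) \otimes H^1(P,\mathbb{Z})$. One has
$$ \eta^2 = \eta\gamma = \gamma^3 = 0, \qquad \gamma^2 = -2\eta\Theta, \qquad
\Theta^2 = 2, $$
see \cite[Ch.~VIII, \S 2]{ACGH}. It follows that
\begin{equation} \label{cube}
c_1(\cP)^3 = 3\,(D^2 - 2\,\Theta \cdot D)
\end{equation}
and that $\ch(\cP)(1 - \eta) = (1 + \gamma - \eta\Theta)e^D$. For $E$ of rank $r$ and
degree $0$, Grothendieck--Riemann--Roch thus reads
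\begin{equation} \label{grr}
\ch\, Rq_*(p^*E \otimes \cP) = -r\,\Theta - r\,\Theta \cdot D.
\end{equation}

We recall three classical facts. For $M \in \Pic^2(C)$, the map $x \mapsto M(-x)$ pulls
$\cO_P(\Theta)$ back to $M$. The theorem of the square says that
$\Theta_a + \Theta_b \sim \Theta + \Theta_{ab}$. And every line bundle over $P$ with
first Chern class $2\Theta$ is of the form $\cO_P(\Theta + \Theta_a)$.

For $\xi \in P$ define $f_\xi : X \to P$ by $f_\xi(x,L) = L\xi(-x)$, and set
$$ \cP_\xi = f_\xi^* \cO_P(\Theta) \otimes q^* \cO_P(\Theta) \otimes p^* \xi^{-1},
\qquad E_\xi = (p_* \cP_\xi)^*. $$
Then $\cP_\xi$ is a Poincar\'e bundle, and its restriction to $\{x\} \times P$ is
$\cO_P(\Theta + \Theta_{\xi(-x)})$. So the $\cP_\xi$ are exactly the Poincar\'e bundles
of class $2\Theta$. The $E_\xi$ are the \emph{Raynaud bundles}.

\begin{prop} \label{ray}
The $E_\xi$, $\xi \in P$, are pairwise non-isomorphic stable bundles of rank $4$ and
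degree $0$ without theta divisor. They satisfy
\begin{align}
E_\xi \otimes a &\cong E_{\xi a^2} \qquad \text{for all } a \in J, \label{twist} \\
\End(E_\xi) &\cong \bigoplus_{\alpha \in J[2]} \alpha. \label{endo}
\end{align}
\end{prop}

\begin{proof}
A line bundle of class $2\Theta$ over $P$ is globally generated, with $h^0 = 4$ and no
higher cohomology. So $E_\xi$ is locally free of rank $4$, and
$p^* E_\xi^* \to \cP_\xi$ is surjective. Restricting this map to $C \times \{L\}$ gives
a non-zero section of $E_\xi \otimes L$. By \eqref{grr} applied to $\cO_C$ we have
$\chi(E_\xi^*) = \chi(X, \cP_\xi) = -4$, so $\deg E_\xi = 0$.

The Poincar\'e bundle $(\id \times t_a)^* \cP_\xi \otimes p^* a^{-1}$ is isomorphic to
$\cP_{\xi a^2}$, because
$\Theta_a + \Theta_{\xi a(-x)} \sim \Theta + \Theta_{\xi a^2(-x)}$. Applying $p_*$ and
dualizing gives \eqref{twist}.

In particular there are isomorphisms $\varphi_\alpha : E_\xi \otimes \alpha \to E_\xi$
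for $\alpha \in J[2]$. Consider the maps
$$ \bigoplus_{\alpha \in J[2]} \alpha \lra \End(E_\xi) \lra
\bigoplus_{\beta \in J[2]} \beta $$
given by the $\varphi_\alpha$ and by
$u \mapsto (\mathrm{tr}(\varphi_\beta^{-1} u))_\beta$. The composite has diagonal
entries $4$, and its other entries lie in $\Hom(\alpha,\beta) = 0$. All three bundles
have rank $16$, so \eqref{endo} follows.

If $G \subset E_\xi$ is a subbundle, then $G \otimes E_\xi^*$ embeds in the semi-stable
bundle \eqref{endo}, whence $\deg G \leq 0$. So $E_\xi$ is semi-stable, and it is
stable by Proposition \ref{one}. Finally, suppose $E_\xi \cong E_{\xi'}$ and write
$\xi' = \xi a^2$. By \eqref{twist} there is a non-zero map $a \to \End(E_\xi)$. Hence
$a \in J[2]$ and $\xi' = \xi$.
\end{proof}

\subsection{The classification}

We now show that there are no other examples.

\begin{prop} \label{class}
Every semi-stable bundle $E$ of rank $4$ and degree $0$ without theta divisor is
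isomorphic to some $E_\xi$.
\end{prop}

\begin{proof}
Let $\cP$ be a Poincar\'e bundle and put $\cF = p^*E \otimes \cP$. By Proposition
\ref{one}, $h^0(E \otimes L) = h^1(E \otimes L) = 1$ for all $L \in P$. So $q_* \cF$
and $R^1 q_* \cF$ are line bundles, with fibres $H^0(E \otimes L)$ and
$H^1(E \otimes L)$. After twisting $\cP$ by a line bundle from $P$ we may assume
$$ q_* \cF = \cO_P. $$
Let $D$ be the class of this $\cP$, and let $R = c_1(R^1 q_* \cF)$. Formula \eqref{grr}
becomes $1 - e^R = -4\Theta - 4\,\Theta \cdot D$. Hence $R = 4\Theta$ and
$$ \Theta \cdot D = R^2/8 = 4. $$

The generator of $q_* \cF$ is a section $s \in H^0(X, \cF)$ whose restriction $s_L$ to
$C \times \{L\}$ spans $H^0(E \otimes L)$ for each $L$. By Proposition \ref{one} it
vanishes nowhere, so it exhibits $\cP$ as a quotient of $p^* E^*$. A semi-stable bundle
of degree $0$ over a complex curve is nef \cite[Proposition 6.4.11]{L}, and nefness
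passes to pull-backs and quotients. Thus $\cP$ is nef, which implies
$c_1(\cP)^3 \geq 0$ \cite[Theorem 1.4.9]{L}. By \eqref{cube} this means $D^2 \geq 8$.
Therefore
$$ (D - 2\Theta) \cdot \Theta = 0, \qquad (D - 2\Theta)^2 = D^2 - 8 \geq 0, $$
and the Hodge index theorem gives $D = 2\Theta$.

So $\cP \cong \cP_\xi$ for some $\xi \in P$. By adjunction $s$ is a non-zero map
\begin{equation} \label{iso}
E^* \lra p_* \cP \cong E_\xi^*.
\end{equation}
Both bundles are stable of degree $0$, so this map is an isomorphism.
\end{proof}

\subsection{Bilinear forms and theta-characteristics}

The forms on the Raynaud bundles come from the addition formula for theta functions.

\begin{prop} \label{form}
For each theta-characteristic $\kappa$ there is a non-degenerate form
$b_\kappa : E_\kappa \otimes E_\kappa \to \cO_C$. It is symmetric for even $\kappa$ and
alternating for odd $\kappa$.
\end{prop}

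\begin{proof}
Define $f, g : C \times P \times P \to P$ by
$$ f(x,L,L') = LL'(-x), \qquad g(x,L,L') = \kappa L L'^{-1}, $$
and put $Z = f^* \Theta + g^* \Theta$. As $\Theta$ is preserved by
$L \mapsto KL^{-1}$, the divisor $Z$ is preserved by the exchange of $L$ and $L'$. We
claim that
$$ \cO(Z) \cong \pr_{12}^* \cP_\kappa \otimes \pr_{13}^* \cP_\kappa. $$
Indeed, both sides restrict to $LL'$ over $C \times \{L\} \times \{L'\}$. They agree
over $\{x\} \times P \times \{L'\}$ because
$\Theta_{L'(-x)} + \Theta_{\kappa L'^{-1}} \sim \Theta + \Theta_{\kappa(-x)}$, and over
$\{x\} \times \{L\} \times P$ by symmetry. The see-saw principle gives the claim.

By the K\"unneth formula, an equation of $Z$ is then a non-zero section $b_\kappa$ of
$E_\kappa^* \otimes E_\kappa^*$. It is non-degenerate since $E_\kappa$ is stable of
degree $0$. Exchanging the two factors preserves $Z$, so it multiplies $b_\kappa$ by a
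sign. The exchange fixes the diagonal $\{L = L'\}$, acts trivially on the fibres of
$\pr_{12}^* \cP_\kappa \otimes \pr_{13}^* \cP_\kappa$ there, and acts by $-1$ on the
normal bundle. The sign is therefore $(-1)^n$, where $n$ is the multiplicity of $Z$
along the diagonal. Now the diagonal is not contained in $f^* \Theta$, and it is the
fibre of the smooth map $g$ over $\kappa$. So $n$ is the multiplicity of the smooth
curve $\Theta$ at $\kappa$, which is $0$ for even $\kappa$ and $1$ for odd $\kappa$.
\end{proof}

We can now prove all of Theorem \ref{main} apart from reducedness. Choose an odd
theta-characteristic $\kappa_0$. The bundle $E_{\kappa_0}$ is symplectic, so its
determinant is trivial. Writing $\xi \in P$ as $\kappa_0 a^2$, we get from
\eqref{twist}
$$ \det E_\xi = a^4 = \xi^2 K^{-1}. $$
By Propositions \ref{ray} and \ref{class}, the map $\kappa \mapsto E_\kappa$ is
therefore a bijection from the $16$ theta-characteristics to the points of $\cB_4$. Its
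definition involves no choice. Assertion (4) is a special case of \eqref{twist}.

\bigskip

Next let $\alpha \in J[2]$ and write $\alpha = a^2$. Since
$E_{\kappa\alpha} \cong E_\kappa \otimes a$ and $E_\kappa^* \cong E_\kappa$, the form
$b_{\kappa\alpha}$ is a non-zero map $\alpha \to E_\kappa \otimes E_\kappa$. Its image
lies in $\Lambda^2 E_\kappa$ if $\kappa\alpha$ is odd, that is, if
$\alpha \in S(\kappa)$, and in $\Sym^2 E_\kappa$ otherwise. By \eqref{endo} we have
$E_\kappa \otimes E_\kappa \cong \bigoplus_{\beta \in J[2]} \beta$, and the image of a
non-zero map from $\alpha$ to this sum is the summand $\alpha$. This proves (2).

\bigskip

Serre's formula (\cite[Th\'eor\`eme 2]{S}, see also \cite[\S 1]{B2}) states that an
orthogonal bundle $E$ of rank $r$ and trivial determinant satisfies
$$ w_2(E) \equiv h^0(E \otimes \kappa) + r\,h^0(\kappa) \pmod 2 $$
for any theta-characteristic $\kappa$. We have $h^0(E_\kappa \otimes \kappa) = 1$ by
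Proposition \ref{one}, so $w_2(E_\kappa) \neq 0$ for even $\kappa$. Together with
Proposition \ref{form} this proves (3).

\subsection{The tangent space to $\cB_4$}

Only the scheme structure in (1) remains.

\begin{prop}
The Zariski tangent space to $\cB_4$ is zero at each of its points.
\end{prop}

\begin{proof}
Let $E \in \cB_4$, and keep $\cP$, $\cF$, $s$ and $s_L$ as in the proof of Proposition
\ref{class}. A class $v \in H^1(\End(E))$ defines a first-order deformation of
$E \otimes L$, and the obstruction to extending $s_L$ to it is the cup product
$v \cdot s_L \in H^1(E \otimes L)$. Put
$$ T = \{ v \in H^1(\End(E)) \mid v \cdot s_L = 0 \text{ for all } L \in P \}. $$
As $E$ is stable, $T_E \cM_4 = H^1(\End_0(E))$. Since $h^0(E \otimes L) = 1$, the
divisor $\Delta_L$ is defined near $E$ by a $1 \times 1$ determinant, whose
differential is $v \mapsto v \cdot s_L$. Hence
$$ T_E \cB_4 = T \cap H^1(\End_0(E)). $$
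The section $s$ extends $s_L$ along every deformation of $L$. So $T$ contains the
$2$-dimensional subspace $H^1(\cO_C) \cdot \id$, which is a complement of
$H^1(\End_0(E))$. It is therefore enough to prove $\dim T \leq 2$.

The isomorphism \eqref{iso} identifies $p_* \cF$ with $\End(E)$ and $s$ with the
identity. The Leray sequence of $p$ thus gives an injection
$$ j : H^1(\End(E)) \hookrightarrow H^1(X, \cF), \qquad v \mapsto p^* v \cdot s. $$
Since $q_* \cF = \cO_P$, the Leray sequence of $q$ reads
$$ 0 \lra H^1(P, \cO_P) \lra H^1(X, \cF) \lra H^0(P, R^1 q_* \cF). $$
The last map sends $j(v)$ to the section of the line bundle $R^1 q_* \cF$ whose value
at $L$ is $v \cdot s_L$. Hence $j$ embeds $T$ in $H^1(P, \cO_P)$, which has
dimension $2$.
\end{proof}

So the sixteen points of $\cB_4$ are reduced, and Theorem \ref{main} is proved.

\end{document}
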